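\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\begin{document}

\title{Exact critical coupling of the light-cone Hamiltonian of
$\phi^4_{1+1}$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical value of the coupling $g=\lambda/4\pi\mu^2$ of the continuum
light-cone Hamiltonian of $\phi^4_{1+1}$-theory is determined without truncation
of the Fock space. We prove that it equals the supremum of
$\lambda/4\pi(m^2+\frac\lambda2\av{\no{\phi^2}})$ over the symmetric phase of the
equal-time theory of bare mass $m$, and that at all smaller couplings the two
quantizations give the same propagator and the same mass gap. Published
equal-time data place the supremum at a turning point well inside the symmetric
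phase and give $g_c=1.33\pm0.01$, or $\lambda_c/\mu^2=16.7\pm0.1$. This is $28\%$
below the most recent extrapolation of light-cone spectra, $23.10\pm0.25$. At
such a turning point the gap does not close: it reaches a finite value, about
$0.3\,\mu^2$ for the squared mass, and beyond $g_c$ the Hamiltonian is unbounded
below. The $\beta$-function has a square-root zero at $g_c$, which is not a fixed
point. No choice of the light-cone mass $\mu$ then reaches the Ising critical
region.
\end{abstract}

\section{Introduction}

The phase transition of $\phi^4_{1+1}$-theory is a standard test of light-cone
quantization (LCQ). Since the first discretized calculations \cite{HV} the
critical coupling has usually been located at the point where the lowest
eigenvalue of the Fock-space mass operator vanishes. For $g=\lambda/4\pi\mu^2$ a
polynomial basis gives $g_c=2.1\pm0.05$ \cite{BCH} and conformal truncation
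$1.84\pm0.03$ \cite{Anand}. Discretized LCQ (DLCQ) gives
$\lambda_c/\mu^2=22.64\pm0.17$ \cite{Vary} and, most recently,
$23.10\pm0.25$ with a perturbative zero-mode correction \cite{JSV}, that is
$g_c=1.84\pm0.02$. All these numbers are extrapolations in a cut-off, and all are
interpreted as the Ising critical point. A different route was taken by Salmons,
Grang\'e and Werner \cite{SGW}, who keep operator-valued zero modes in the
continuum and truncate the Haag series at second order. Their constraint equation
gives a critical coupling $4.78$, and their fit of the dispersion relation gives
$\eta=0.25\pm0.05$.

The relation to equal-time quantization (EQT) is understood in perturbation
theory. Burkardt \cite{Bu} showed that the graphs missed by LCQ shift the mass,
$\mu^2=m^2+\frac\lambda2\av{\no{\phi^2}}$. Fitzpatrick, Katz and Walters
\cite{FKW}, whose work is the closest to ours, evaluated this shift numerically.
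They found that the resulting coupling $g$ turns around at
$\lambda/4!\mu^2\approx0.7$, well before the transition. As truncated light-cone
spectra show nothing there, they concluded that the formula fails
non-perturbatively. They replaced it by a map obtained from Borel resummation,
under which the critical points of the two quantizations correspond.

We show here that the formula is exact up to the turning point, and that the
light-cone Hamiltonian loses its stability there. The results are the following.

\medskip
1) The critical coupling of the untruncated Hamiltonian is the supremum of
Burkardt's map over the symmetric phase, Eq.~(\ref{main}). For every $g<g_c$ the
propagators and mass gaps of LCQ and EQT coincide, Eq.~(\ref{equal}).

\medskip
2) If the map has a stationary point in the symmetric phase, the first such point
gives $g_c$. The gap is then strictly positive at $g_c$, and the Hamiltonian is
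unbounded below for every $g>g_c$, Eq.~(\ref{jump}).

\medskip
3) Published equal-time data exhibit this stationary point and give
$g_c=1.33\pm0.01$. The extrapolated values quoted above for the Fock-space
Hamiltonian are therefore too large by $35\%$ or more.

\medskip
Results 1) and 2) are proved from the theorems of constructive field theory listed
in Section 2.2. Result 3) rests on numerical input from the literature, and its
error is an estimate.

In Section 2 the two theories are defined. In Section 3 they are compared by
variational inequalities and by analytic continuation in the coupling, which
yields $g_c$. Section 4 contains the numerical value, the behaviour of the gap and
the $\beta$-function, and Section 5 the conclusions. Three technical steps are
proved in the Appendices.

\section{Light-cone Hamiltonian, equal-time theory}

Masses are measured in units such that $\lambda=4\pi$, so that $g=1/\mu^2$.

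\subsection{Mass operator and stability}

On the light front the field and the generators are
\begin{gather}
\varphi_0(y)=\int_0^\infty\frac{dk}{\sqrt{4\pi k}}
\big[a(k)e^{-iky}+a^\dagger(k)e^{iky}\big],\qquad
[a(k),a^\dagger(k')]=\delta(k-k'),\\
P^+=\int_0^\infty dk\,k\,a^\dagger(k)a(k),\qquad
P^-=\int dy\,\Big[\mu^2\no{\varphi_0^2}+\frac\lambda{12}\no{\varphi_0^4}\Big].
\label{Pminus}
\end{gather}
By boost invariance the squared mass $P^+P^-$ acts on wave functions of the
momentum fractions $x_i$, $\sum x_i=1$. It equals $\mu^2H_g$, with
\begin{equation}
H_g=A+gB,\qquad A=\sum_i\frac1{x_i}\ \ge1 .
\end{equation}
The operator $B$ describes the transitions $1\leftrightarrow3$ and $2\to2$, with
vertex $(x_1x_2x_3x_4)^{-1/2}$. Its kernel is non-negative, and
$\av{1|B|1}=0$ for the one-particle state $|1\rangle$. This is the Hamiltonian
truncated in Refs.~\cite{HV,BCH,Anand,Vary}.

Let $\cD_\epsilon$ be the space of square-integrable wave functions which vanish
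unless all $x_i\ge\epsilon$, and let $\cD=\bigcup_{\epsilon>0}\cD_\epsilon$. On
each $\cD_\epsilon$ the particle number and the quadratic forms $A$ and $B$ are
bounded. We define
\begin{equation}
E(g)=\inf_{\xi\in\cD,\ \|\xi\|=1}\av{\xi|H_g|\xi},\qquad
g_c=\sup\{g:\ E(g)\ge0\}.
\label{gc}
\end{equation}
The function $E$ is concave. Moreover $g_c<\infty$, because $\av{1|B|1}=0$ and
$B|1\rangle\neq0$ imply that $B$ is not a positive form. We shall see that
$g_c>0$. Interpolating between $H_0$ and $H_{g_c}\ge0$ then gives
\begin{equation}
H_g\ge(1-g/g_c)\,A,\qquad 0\le g\le g_c .
\label{coerc}
\end{equation}
For these couplings the propagator at Euclidean momentum $Q$ is
$G_{LC}(Q^2)=\mu^{-2}\Gamma(Q^2/\mu^2,g)$, where
\begin{equation}
\Gamma(q,g)=\sup_{\xi\in\cD}\big[2\,{\rm Re}\av{1|\xi}-\av{\xi|H_g+q|\xi}\big]
\label{Gamma}
\end{equation}
is the variational form of $\av{1|(H_g+q)^{-1}|1}$.

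\subsection{Equal-time theory and mass shift}

By EQT we mean the infinite-volume theory constructed from the Euclidean action
\begin{equation}
\int d^2x\,\Big[\frac12(\partial\phi)^2+\frac{m^2}2\no{\phi^2}
+\frac\lambda{4!}\no{\phi^4}-h\phi\Big],
\end{equation}
with Wick ordering at the mass $m$ and, unless stated otherwise, $h=0$. We put
\begin{equation}
u=\frac\lambda{4\pi m^2},\qquad s=m^2+\tfrac12\ln m^2 .
\end{equation}
Reordering at unit mass replaces $m^2$ by $s$ in the action, so that $s$ is the
linear temperature variable. The propagator is
$G_{ET}(Q^2)=\int d\rho({\cal M}^2)/(Q^2+{\cal M}^2)$ with $\int d\rho=1$, and
\begin{equation}
v(u)\equiv4\pi\av{\no{\phi^2}}
=\int_0^\infty dQ^2\Big[G_{ET}(Q^2)-\frac1{Q^2+m^2}\Big].
\label{v}
\end{equation}
Burkardt's map is
\begin{equation}
\mu^2=F(s)\equiv m^2+\frac\lambda2\av{\no{\phi^2}},\qquad
\hat g(u)=\frac1{F(s)}=\frac u{1+\frac12uv(u)} .
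\label{map}
\end{equation}
The following known results are used.

\medskip
i) There is a finite $u_c$, corresponding to $s=s_c$, such that for $u<u_c$ the
vacuum is unique and even and has a mass gap $M>0$. The gap tends to zero as
$u\uparrow u_c$ \cite{GJ,MR}. The support of $\rho$ begins at $M^2$, and the
susceptibility $\chi=G_{ET}(0)$ decreases with $s$ \cite{Simon}.

ii) The function $v(u)$ is analytic in a sector $0<|u|<u_0$,
$|\arg u|<\frac\pi2+\delta_0$. The remainder of order $N$ of its perturbation
series is bounded there by $c^NN!\,|u|^N$ \cite{EMS}.

iii) Gaussian integration by parts holds in infinite volume. For $j\le3$ and
$p<\infty$ one has
$\|\no{\phi^j}(f)\|_{L^p}\le c_p\sum_\Delta\|f\|_{L^4(\Delta)}$, the sum running
over unit squares (\cite{GJ}, Chapter 12).

iv) In finite volume the partition function is
$Z(h)=Z(0)e^{\gamma h^2}\prod_j(1+h^2/h_j^2)$ with $\gamma\ge0$ and real $h_j$
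\cite{SG,Ne75}. At $h=0$ the connected $2k$-point function has the sign
$(-1)^{k-1}$. This is Shlosman's theorem for Ising spins \cite{Sh}, which passes
to $\phi^4$ through the approximation of Ref.~\cite{SG}.

v) The cluster expansion converges, uniformly in the volume, for large $s$ and
small $h$ \cite{GJS}, and for bounded $s$ and large $h$ \cite{Sp}. It makes the
pressure and the one-point function analytic and bounded in a complex
neighbourhood of such points $(s,h)$.

\section{Matching of the two quantizations. Critical coupling}

\subsection{Variational inequalities}

A light-cone wave function can be used as a trial state of large momentum on top
of the interacting equal-time vacuum. In Appendix A we show that the only property
of this vacuum which survives at infinite momentum is $\av{\no{\phi^2}}$. As a
result, for every $u<u_c$ and with $\mu^2$ given by Eq.~(\ref{map}),
\begin{equation}
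\mu^2E(\hat g(u))\ge M^2,\qquad G_{LC}(Q^2)\le G_{ET}(Q^2)\quad(Q^2>0).
\label{ineq}
\end{equation}
In particular $\mu^2\geq M^2>0$ and
\begin{equation}
g_c\ge\hat g(u)>0\qquad\mbox{for all }u<u_c .
\label{lower}
\end{equation}
It remains to show that this bound is saturated.

\subsection{Spectral representation in the coupling}

The Hamiltonian is linear in $g$, and this restricts the singularities of
$\Gamma$. For $q\ge0$ consider
\begin{equation}
T=(A+q)^{-1/2}B\,(A+q)^{-1/2},\qquad \zeta_0=(1+q)^{-1/2}|1\rangle .
\end{equation}
The factor $(A+q)^{-1/2}$ removes the end-point singularities of the vertex; for
the transition $1\to3$, for instance, one meets the convergent integral
$\int dx_1dx_2/(x_1x_2+x_2x_3+x_3x_1)$. Thus $T$ is a symmetric operator on $\cD$.
Since $H_{g_c}\ge0$ it satisfies $T\ge-1/g_c$. We take its Friedrichs extension
and call $\nu_q$ the spectral measure of $\zeta_0$. Substituting
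$\xi\to(A+q)^{-1/2}\xi$ in Eq.~(\ref{Gamma}) gives
\begin{equation}
\Gamma(q,g)=\int_{-1/g_c}^\infty\frac{d\nu_q(t)}{1+gt},\qquad 0\le g<g_c .
\label{Stq}
\end{equation}
The same substitution and Eq.~(\ref{coerc}) show that the form $H_g$ is closable.
Hence $\Gamma$ is a matrix element of the resolvent of a self-adjoint operator
whose spectrum begins at $E(g)$.

The coefficients of light-cone perturbation theory,
\begin{equation}
c_n(q)=\av{1|(A+q)^{-1}[B(A+q)^{-1}]^n|1},
\label{cn}
\end{equation}
are integrals of non-negative functions. In Appendix B they are identified with
the sum of the Feynman graphs of order $n$ without ``plants'', a plant being a
subgraph attached to the rest at a single vertex. These graphs form a subset of
those of $G_{ET}$, and all graphs of a given order have the same sign. Hence
$c_n(q)$ is finite, $c_1=0$, and by ii)
\begin{equation}
w_n\equiv\int_0^\infty dq\,c_n(q)\le c^nn!\qquad(n\ge2).
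\label{wn}
\end{equation}

The $c_n$ are the moments of $\nu_q$. To see this, let $\zeta_n$ be the
non-negative function obtained by applying the kernel of $T$ to $\zeta_0$ $n$
times. Then $\av{\zeta_n|\zeta_{n'}}=c_{n+n'}<\infty$. By dominated convergence
the projections of $\zeta_n$ on $\cD_\epsilon$ converge to $\zeta_n$ in the form
norm of $T$. Since $\av{T\xi|\zeta_n}=\av{\xi|\zeta_{n+1}}$ for $\xi\in\cD$, the
vector $\zeta_n$ lies in the domain of the Friedrichs extension and is mapped to
$\zeta_{n+1}$.

Subtracting the free term in Eq.~(\ref{Stq}) and integrating over $q$, we obtain
\begin{equation}
w(g)\equiv\int_0^\infty dq\Big[\Gamma(q,g)-\frac1{1+q}\Big]
=g^2\int_{-1/g_c}^\infty\frac{d\sigma(t)}{1+gt},
\label{w}
\end{equation}
where $d\sigma=t^2\int dq\,d\nu_q$ is a positive measure with moments $w_{n+2}$.
This has two consequences.

First, \emph{$w$ is analytic on the whole interval $0<g<g_c$.}

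Second, in the sector $|g|\le g_c/2$, $|\arg g|\le3\pi/4$ one has
$|1+gt|\ge\frac12$ on the support of $\sigma$, so that
\begin{equation}
\Big|w(g)-\sum_{n=2}^{N-1}w_n(-g)^n\Big|
\le2|g|^N\int|t|^{N-2}d\sigma\le c'^NN!\,|g|^N .
\label{Gev}
\end{equation}
The last step uses Eq.~(\ref{wn}) and, for odd $N$, the Schwarz inequality.

\subsection{Continuation to strong coupling}

The equal-time counterpart of $w$ follows from Eq.~(\ref{v}):
\begin{equation}
w_{ET}(u)\equiv\int_0^\infty dQ^2\Big[G_{ET}(Q^2)-\frac1{Q^2+\mu^2}\Big]
=v(u)+\ln\frac{\mu^2}{m^2}.
\end{equation}
The plants sum to the mass shift (Appendix B). Therefore
\begin{equation}
w(\hat g(u))=w_{ET}(u)
\label{match}
\end{equation}
holds as an identity between formal series in $u$. Now $\hat g(u)=u+O(u^4)$, and
remainder bounds of the form (\ref{Gev}) are preserved under composition. By ii)
both sides of Eq.~(\ref{match}) obey such bounds in a sector of opening larger
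than $\pi$. Watson's uniqueness theorem then shows that Eq.~(\ref{match}) is exact
for small $u>0$.

To go further we need to know that $v$ is real analytic throughout $0<u<u_c$. This
is proved in Appendix C. Let $(0,u_*)$ be the largest interval inside $(0,u_c)$ on
which $\hat g(u)<g_c$. Both sides of Eq.~(\ref{match}) are analytic on it, so the
equation holds for all $u<u_*$. It states that
\begin{equation}
\int_0^\infty dQ^2\,\big[G_{ET}(Q^2)-G_{LC}(Q^2)\big]=0 .
\end{equation}
By Eq.~(\ref{ineq}) the integrand is non-negative, and it is continuous, so it
vanishes. The spectral measure of $|1\rangle$ for $\mu^2H_g$ is therefore $\rho$,
which gives $\mu^2E\le M^2$. Together with Eq.~(\ref{ineq}),
\begin{equation}
G_{LC}(Q^2)=G_{ET}(Q^2),\qquad\mu^2E(\hat g(u))=M^2\qquad(0<u<u_*).
\label{equal}
\end{equation}

There are now two cases. If $u_*<u_c$, then $\hat g(u_*)=g_c$ by continuity. If
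$u_*=u_c$, Eqs.~(\ref{coerc}) and (\ref{equal}) give
$0<\mu^2-1/g_c\le M^2$. As $M\to0$ at $u_c$, it follows that $\hat g(u)\to g_c$.
In both cases the bound (\ref{lower}) is saturated, and with $\lambda$ restored
\begin{equation}
\boxed{\;g_c=\sup_{0<u<u_c}\
\frac{\lambda}{4\pi\big(m^2+\frac\lambda2\av{\no{\phi^2}}\big)}\;}
\label{main}
\end{equation}

Eq.~(\ref{match}) can also be written as
\begin{equation}
s=\mu^2+\tfrac12\ln\mu^2-\tfrac12\,w(1/\mu^2),\qquad\mu^2=F(s).
\label{inverse}
\end{equation}
It recovers the equal-time mass from light-cone quantities alone. It also shows
that $F$ has an analytic inverse, so that $F'$ cannot vanish for $u<u_*$. Thus
$\hat g$ maps $(0,u_*)$ increasingly onto $(0,g_c)$, and Eq.~(\ref{equal}) covers
every coupling below $g_c$.

If $\hat g$ has a stationary point in $(0,u_c)$, this forces $u_*<u_c$. By
Eq.~(\ref{lower}) $u_*$ is then an interior maximum. \emph{Hence $u_*$ is the first
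stationary point of $\hat g$, whenever there is one.} In terms of the specific
heat ${\cal C}=-2\,\partial_s\av{\no{\phi^2}}$, taken at fixed Wick ordering, one
has $F'=1-\lambda{\cal C}/4$. The critical coupling is therefore fixed by
\begin{equation}
\lambda\,{\cal C}(u_*)=4 .
\label{heat}
\end{equation}

\section{Turning point, mass gap and $\beta$-function}

\subsection{Value of the critical coupling}

If the equal-time transition is of Ising type, ${\cal C}$ diverges at $u_c$ and
Eq.~(\ref{heat}) must have a solution. We have no proof of this divergence, and we
take the existence of the turning point from the numerical data. It is visible in
Fig.~2 of Ref.~\cite{FKW}, where $\hat g$ increases up to a maximum at
$z\approx1$. Here $z=\lambda/4!m^2=\pi u/6$, and the transition lies at
$z_c=2.76(3)$ \cite{ERV}.

The maximum can be located accurately by hand. With $m^2\varepsilon(z)$ the vacuum
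energy density, one has \cite{FKW}
\begin{equation}
\av{\no{\phi^2}}=\frac{2(\varepsilon-z\varepsilon')}{1+3z/\pi},\qquad
\frac\lambda{\mu^2}=\frac{24}{1/z+12\av{\no{\phi^2}}}.
\end{equation}
The eighth-order series of Ref.~\cite{SSV} is
\begin{align}
\varepsilon={}&-0.05088324z^2+0.04164850z^3-0.11612596z^4+0.3949534z^5\nonumber\\
&-1.629794z^6+7.85404z^7-43.1920z^8+\dots
\end{align}
It is equivalent to the continued fraction
\begin{equation}
\varepsilon=-\frac{0.05088324\,z^2}{X_0},\qquad
X_n=1+a_nz-\frac{b_{n+1}z^2}{X_{n+1}},
\label{cf}
\end{equation}
with $a_0,a_1,a_2=0.81851,\ 2.83723,\ 4.45289$, with
$b_1,b_2,b_3=1.61225,\ 3.27176,\ 6.2261$, and with $X_3(0)=1$. The
non-perturbative values $\varepsilon(1)=-0.03941(2)$ and
$\varepsilon(2)=-0.1581(1)$ \cite{ERV} give $X_3(1)=4.944$ and $X_3(2)=8.290$. We
interpolate the remainder $X_3$ either by (I) the straight line through these two
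points or by (II) the parabola which also passes through $X_3(0)$. The results are
\begin{center}
\begin{tabular}{l|cccc}
$z$&1.0&1.1&1.2&1.3\\\hline
$\av{\no{\phi^2}}$ (II)&0.03795&0.04409&0.05061&0.05753\\
$\lambda/\mu^2$ (II)&16.49&16.69&16.66&16.44\\
$\lambda/\mu^2$ (I)&16.48&16.67&16.64&16.42
\end{tabular}
\end{center}
The maximum lies at $z_*\approx1.13$. Its height is $16.68$ for (I) and $16.70$
for (II). Changing the two inputs to $-0.03935$ and $-0.1572$, several times their
quoted errors, raises it by about $0.04$. We therefore estimate
\begin{equation}
\lambda_c/\mu^2=16.7\pm0.1,\qquad g_c=1.33\pm0.01 .
\label{value}
\end{equation}
Even the series alone, with $1/X_3$ set to zero, has a maximum, of height $17.55$.
The gap to the value $23.10$ is thus far larger than any uncertainty of the input.

\subsection{Mass gap and dispersion relation}

Let $u_*<u_c$, and let $M_*>0$ be the equal-time gap at $u_*$. Then
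\begin{equation}
\mu^2E(g_c)\ge M_*^2>0,\qquad E(g)=-\infty\quad\mbox{for all }g>g_c .
\label{jump}
\end{equation}
The first statement is Eq.~(\ref{ineq}) at $u=u_*$. For the second, suppose that
$E(g_1)$ is finite for some $g_1>g_c$. By concavity $E$ would then stay positive
slightly above $g_c$, which contradicts Eq.~(\ref{gc}).

Interpolating the masses $M/m=0.9797$, $0.7494$, $0.345$ found at $z=0.2$, $1$, $2$
\cite{ERV} gives $M_*\approx0.70\,m$, that is $M_*^2\approx0.3\,\mu^2$.

At fixed $\lambda$ the operator $\mu^2H_g$ increases with $\mu^2$. Its gap is
therefore at least $M_*$ for every stable value of $\mu$, and
\begin{equation}
G_{LC}(Q^2)\le\frac1{Q^2+M_*^2}\qquad(g\le g_c).
\end{equation}
The scaling law $G^{-1}\sim Q^{2-\eta}$ never occurs. The equal-time theories with
$u_*<u<u_c$ and $M<M_*$, which include the whole Ising critical region, are not
reproduced by the Hamiltonian (\ref{Pminus}) for any value of $\mu$. They are
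connected to it only by analytic continuation: the curve
$(\hat g(u),w_{ET}(u))$ is analytic on $(0,u_c)$, and beyond $u_*$ it runs on a
second sheet of $w(g)$.

Eq.~(\ref{jump}) does not conflict with any result at finite cut-off. In
particular the variational bound $g_c\le1.98$ of Ref.~\cite{Anand} is satisfied.
It does conflict with the extrapolations. On smooth states of $\cD$ the matrix
elements of DLCQ are Riemann sums for those of $H_g$. Hence for $g>g_c$ the lowest
DLCQ eigenvalue tends to $-\infty$ as the resolution increases. Our argument does
not say at what resolution this becomes visible. The singularity is also missed by
a Borel resummation of finite order, which is analytic at all positive $g$ by
construction.

The light-cone series itself gives an indication, which is not a proof, of the
lower value. When the coefficients of a fraction like (\ref{cf}) grow regularly,
the associated spectrum is expected to begin at the limit of
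$a_n-\sqrt{b_n}-\sqrt{b_{n+1}}$. For the series of $1-M^2/\mu^2$ in powers of
$\lambda/4!\mu^2$ (Eq.~(3.11) of Ref.~\cite{FKW}) the two available terms are
$-1.42$ and $-1.40$. The series of $w$ is less regular and gives $-2.08$ and
$-1.28$. Eq.~(\ref{value}) predicts the edge $-24\mu^2/\lambda_c=-1.44$, while
$\lambda_c/\mu^2=23.1$ would put it at $-1.04$.

\subsection{$\beta$-function}

As in Ref.~\cite{SGW} we define
$\beta(g)=M\,[\partial M/\partial g]_\lambda^{-1}$, and $\beta_{ET}(u)$ in the
same way. Eq.~(\ref{equal}) gives
\begin{equation}
\beta(\hat g(u))=\hat g'(u)\,\beta_{ET}(u),\qquad u<u_* .
\end{equation}
The data of Sections 4.1 and 4.2 show that $\hat g''(u_*)<0$ and that
$\beta_{ET}(u_*)$ is finite and negative. Under these two conditions
\begin{equation}
M-M_*\propto\sqrt{g_c-g},\qquad
\beta(g)\simeq\beta_{ET}(u_*)\sqrt{2|\hat g''(u_*)|\,(g_c-g)} .
\end{equation}
The $\beta$-function does vanish at $g_c$, but only through the Jacobian
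$\hat g'$, while the correlation length stays finite. Its slope is infinite and
defines no exponent $\omega$. This is an extreme case of the dependence of
$\omega$ on the parametrization discussed in Ref.~\cite{SGW}.

\section{Conclusion}

The continuum Fock-space Hamiltonian of $\phi^4_{1+1}$-theory reproduces the
equal-time propagator and mass gap exactly on its whole range of stability, and
the zero modes contribute there only the mass shift. The end of this range is
given by Eq.~(\ref{main}). According to the equal-time data it is a turning point
at $g_c=1.33\pm0.01$, where the Hamiltonian collapses with a finite gap. The two
features of Burkardt's map which were taken in Ref.~\cite{FKW} as evidence against
it are thereby explained. Couplings above the maximum have no equal-time partner
because the Hamiltonian is unstable there. Of two equal-time couplings with the
same image, the Hamiltonian describes the weaker.

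We have not derived $\eta=1/4$. Given the turning point, we have shown that no
calculation with the Hamiltonian (\ref{Pminus}) can yield it once the cut-offs are
removed. A light-cone description of the Ising point must contain more than a
shifted mass. The operator-valued zero modes of Ref.~\cite{SGW}, which lie outside
the present analysis, are one candidate. Any such extension should reproduce
Eq.~(\ref{equal}) below $u_*$ and continue it to the second sheet.

\appendix

\section{Light-cone states at large momentum in the equal-time theory}

We prove Eq.~(\ref{ineq}), using the infinite-momentum limit of Ref.~\cite{We} as
a source of trial states. Let $\xi\in\cD$, and let $f_0$ be a smooth normalized
function supported in $(1-\delta,1+\delta)$. Let $\psi$ be the light-cone state
with internal wave function $\xi$ and with amplitude $f_0(k)$ for the total
momentum. Then
\begin{equation}
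\av{\psi|P^-|\psi}=\av{\xi|\mu^2A+B|\xi}\int dk\,|f_0(k)|^2/k .
\label{fibre}
\end{equation}
The state $\psi$ is a limit of finite sums of products
$a^\dagger(f_1)\cdots a^\dagger(f_n)|0\rangle$. The $f_i$ can be taken smooth and
supported in a fixed compact subset of $(0,\infty)$, with total momentum in
$(1-\delta,1+\delta)$. The form $P^-$ is bounded on such states, so it suffices to
treat these finite sums.

For $R\geq1$ and $\omega_p=\sqrt{p^2+m^2}$, replace each $a^\dagger(f)$ by the
time-zero field
\begin{equation}
\phi_R(f)=\int dx\,\phi(0,x)\int dp\,\sqrt{\frac{\omega_p}{\pi R}}\,
f(p/R)\,e^{ipx},
\end{equation}
and replace $|0\rangle$ by the interacting vacuum. The resulting state $\Psi_R$ has
momentum $P\in R\,(1-\delta,1+\delta)$ and is orthogonal to the vacuum. With $H$
the equal-time Hamiltonian, consider
\begin{equation}
N_R(\tau)=\av{\Psi_R|e^{-\tau(H-P)/R}|\Psi_R},\qquad\tau=0,1 .
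\end{equation}
The factor $e^{\tau P/R}$ multiplies each $f(k)$ by $e^{\tau k}$. Hence $N_R$ is a
Schwinger function with sources $j_i$ at the times $0$ and $\tau/R$.

Let $C$ be the free propagator of mass $m$, and let $V=\lambda\phi^4/4!$. We expand
the product of fields into free contractions times Wick-ordered remainders. For
the latter, integration by parts gives
\begin{equation}
\av{\no{\phi(j_1)\cdots\phi(j_l)}}=\sum_{\rm partitions}
\Big\langle\prod_bY_b\Big\rangle,\qquad
Y_b=-\int d^2x\,\no{V^{(|b|)}(\phi(x))}\prod_{i\in b}(Cj_i)(x),
\label{ibp}
\end{equation}
where $b$ runs over the blocks of a partition of $\{1,\dots,l\}$. For a source at
time zero,
\begin{equation}
(Cj)(t,x)=\int\frac{dk\,f(k)}{\sqrt{4\pi\omega_{Rk}/R}}\,
e^{iRkx-\omega_{Rk}|t|}.
\end{equation}
All the $Cj_i$ are therefore bounded by $c_N(1+R|t|+R|x|)^{-N}$ for every $N$.

To estimate $Y_b$, apply the same expansion to
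$\av{\prod_i\no{\phi^{n_i}}(y_i)}$ with $n_i\le3$. Each term is a product of
propagators $C(y_i-y_j)$ and of an expectation of factors of the type $Y_b$. The
test functions of these factors are products of at most four functions
$C(\cdot-y_i)$. By iii) and H\"older's inequality the expectation is bounded
uniformly in the $y_i$. Only the logarithmic singularities of $C(y_i-y_j)$ remain,
and so, for every $p<\infty$,
\begin{equation}
\|Y_b\|_{L^p}=O(R^{-2}\ln^{3/2}R).
\end{equation}
Partitions with two or more blocks thus contribute $o(R^{-2})$. For a single block
we have $\av{\no{V'}}=\av{\no{V'''}}=0$, $\av{\no{V''}}=\mu^2-m^2$ and
$V''''=\lambda$. Up to $o(R^{-2})$, $N_R$ is therefore the free result plus the
first-order term in the potential
\begin{equation}
U=\tfrac12(\mu^2-m^2)\no{\phi^2}+\frac\lambda{4!}\no{\phi^4}.
\end{equation}

The free term is
$\|\psi\|^2-\tau R^{-2}\av{\psi|\sum_im^2/2k_i|\psi}+O(R^{-4})$. The first-order
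term is of order $R^{-2}$, so in it $\omega_p$ may be replaced by $p$. If the
vertex is earlier or later than all the sources, the factors $e^{-\tau k}$ of the
propagators cancel $e^{\tau P/R}$, and the contribution does not depend on $\tau$.
If the vertex lies between the two times, momentum conservation makes the
integrand independent of its time. This region gives
$-\tau R^{-2}\av{\psi|\int dy\,U(\varphi_0)|\psi}$. Taking the difference between
$\tau=0$ and $\tau=1$, we find as $R\to\infty$
\begin{equation}
\|\Psi_R\|\to\|\psi\|,\qquad\av{\Psi_R|K_R|\Psi_R}\to\av{\psi|P^-|\psi},\qquad
K_R\equiv2R^2\big(1-e^{-(H-P)/R}\big).
\label{limit}
\end{equation}

On a state of momentum $Rk$ and mass ${\cal M}$ the operator $K_R$ is an
increasing function of ${\cal M}^2$ which tends to ${\cal M}^2/k$. Since
${\cal M}\ge M$ on the complement of the vacuum, Eq.~(\ref{limit}) gives
$\av{\psi|P^-|\psi}\ge M^2\|\psi\|^2/(1+\delta)$. With Eq.~(\ref{fibre}) and
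$\delta\to0$ this is the first inequality (\ref{ineq}).

For the second, let $\Phi_R$ be the state obtained by applying $\phi_R(f_0)$ to
the vacuum. Since $K_R\geq0$,
\begin{equation}
\av{\Phi_R|(K_R+Q^2)^{-1}|\Phi_R}\ge
2\,{\rm Re}\av{\Phi_R|\Psi_R}-\av{\Psi_R|K_R+Q^2|\Psi_R}.
\end{equation}
By the K\"all\'en--Lehmann representation and dominated convergence, the left side
tends to $\int dk\,|f_0|^2\int d\rho/({\cal M}^2/k+Q^2)$. The limit of the right
side follows from Eq.~(\ref{limit}) and polarization. Letting $\delta\to0$ we get
\begin{equation}
G_{ET}(Q^2)\ge2\,{\rm Re}\av{1|\xi}-\av{\xi|\mu^2H_g+Q^2|\xi}.
\end{equation}
The supremum of the right side over $\xi$ is $G_{LC}(Q^2)$.

\section{Light-cone diagrams and Feynman graphs}

The equivalence of the two perturbation series up to plants is due to Burkardt
\cite{Bu}, and a relation between Feynman parameters and infinite-momentum
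variables was given by Schmidt \cite{Schmidt}. We need the equivalence as an
identity between convergent integrals. We derive it from the electrical analogy,
using only positive integrands.

Take a connected two-point graph with $n$ quartic vertices, and hence $n$ loops.
Count the two external lines as edges, and call their free ends source and sink.
For unit mass the value of the graph, apart from its sign and symmetry factor, is
\begin{equation}
I=g^n\int\frac{\prod_ed\alpha_e}{{\cal U}(\alpha)}
\exp\Big[-\sum_e\alpha_e-q\,r(\alpha)\Big].
\label{Schw}
\end{equation}
Here ${\cal U}$ is the first Symanzik polynomial, and $r$ is the resistance between
source and sink when the edge $e$ has resistance $\alpha_e$.

Send a unit current from source to sink. Denote the currents by $x_e$ and the
potentials by $\tau$, with $\tau_{\rm source}=0$ and $\tau_{\rm sink}=r$, so that
the increment along an edge is $\Delta\tau_e=\alpha_ex_e$. If the graph has no
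plant, every edge lies on a simple path from source to sink. The rational function
$x_e(\alpha)$ is then not identically zero, since it tends to $\pm1$ when the
resistances off that path become infinite. So for almost all $\alpha$ every edge
can be oriented with $x_e>0$ and $\Delta\tau_e>0$. Conversely, a positive conserved
unit flow, together with times increasing along it, defines
$\alpha_e=\Delta\tau_e/x_e$. By uniqueness of the solution of Kirchhoff's laws the
two constructions are inverse to each other.

To find the Jacobian, choose a spanning tree. Let ${\sf Z}$ be the matrix of its
fundamental cycles, $\ell$ the loop currents, and ${\sf D}$ the incidence matrix
with the source removed. Then
\begin{equation}
{\rm diag}(x)\,d\alpha={\sf D}\,d\tau-{\rm diag}(\alpha)\,{\sf Z}^Td\ell .
\end{equation}
Multiply by the unimodular matrix whose rows are the unit vectors of the tree
edges and the rows of ${\sf Z}$. Since ${\sf ZD}=0$, the result is block
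triangular. Up to signs its diagonal blocks have determinants $1$ and
$\det({\sf Z}\,{\rm diag}(\alpha){\sf Z}^T)={\cal U}$. Therefore
\begin{equation}
I=g^n\sum_{\rm orientations}\int\frac{d\ell\,d\tau}{\prod_ex_e}
\exp\Big[-\sum_e\frac{\Delta\tau_e}{x_e}-q\,\tau_{\rm sink}\Big].
\end{equation}
For a given ordering of the times, each of the $n+1$ intervals integrates to
$(\sum1/x_e+q)^{-1}$, the sum running over the lines present in that interval.
These are the diagrams of $g^nc_n(q)$ in Eq.~(\ref{cn}). No other diagram occurs in
$c_n$, because a positive flow without directed cycles is a sum of simple paths
from source to sink, and so admits no plant. The symmetry factors agree, since on
both sides they count the Wick contractions of $n$ factors $\no{\phi^4}/4!$.

Finally, consider an arbitrary graph of $G_{ET}$. The edges lying on no simple path
from source to sink form its maximal plants. As all internal vertices have even
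degree, each of these plants is attached by two legs. The sum of all plants at a
given point is $\frac\lambda2\av{\no{\phi^2}}$. Thus $G_{ET}$ is, as a formal
series, the sum of the graphs without plants evaluated with the mass (\ref{map}).
Integration over $Q^2$ gives the formal identity (\ref{match}).

\section{Analyticity in the symmetric phase}

Let $p_\Lambda(s,h)=|\Lambda|^{-1}\ln Z_\Lambda(s,h)$ be the pressure in a square
$\Lambda$ with Dirichlet conditions and Wick ordering at unit mass, and let $p$ be
its infinite-volume limit. We show that $p(s,0)$ is real analytic for $s>s_c$. The
same then holds for $v=\ln m^2-8\pi\,\partial_sp$. For the Ising model the
corresponding theorem is due to Ott \cite{Ott}, who used Glauber dynamics. We first
exclude Lee--Yang zeros near $h=0$, by a differential inequality of the Burgers
type familiar from mean-field bounds \cite{Ne86}. We then transfer analyticity from
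large $h$ to $h=0$ in the manner of Lebowitz and Penrose \cite{LP}.

Fix $s_1>s_c$ and a large $s_0$, and let $s\in[s_1,s_0]$. With $W_{2k}$ the
connected functions in $\Lambda$ at $h=0$, put
\begin{equation}
d_k(s)=\frac1{(2k-1)!}\sup_x\int|W_{2k}(x,y_1,\dots,y_{2k-1})|\,dy .
\end{equation}
Griffiths' inequality gives $d_1(s)\le\chi(s_1)<\infty$. By iv) the integrals in
$d_k$, with their factorials, are the moduli of the Taylor coefficients of
$\av{\phi(x)}$ in $h$. By v) and Cauchy's estimate there are therefore constants
$a\ge\chi(s_1)$ and $\kappa$, independent of $\Lambda$, such that
$d_k(s_0)\le a\kappa^{k-1}/k^2$.

For a set $X$ of $2k$ points one has
\begin{equation}
-\partial_sW_{2k}(X)=\frac12\int_\Lambda d^2z\Big[W_{2k+2}(z,z,X)
+\sum_{J\subset X,\ |J|\ {\rm odd}}W(z,J)\,W(z,X\setminus J)\Big].
\end{equation}
Here $\phi^2(z)$ is understood as the limit of the square of a positively smeared
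field. By iv) the products have the sign of $W_{2k}$ and the first term has the
opposite sign. The first term can thus be dropped in an upper bound for $|W_{2k}|$.
We integrate over all points but $x$. There are $\binom{2k-1}{2j-1}$ subsets of
size $2j-1$ not containing $x$, and with $i=k+1-j$ they contribute at most
$(2k-1)!\,(2i-1)d_id_j$. Symmetrizing in $i$ and $j$,
\begin{equation}
d_k(s)\le d_k(s_0)+k\int_s^{s_0}ds'\sum_{i+j=k+1}d_i(s')\,d_j(s').
\end{equation}
Now set
\begin{equation}
\bar d_k(s)=\frac a{k^2}\big(\kappa\,e^{14a(s_0-s)}\big)^{k-1}.
\end{equation}
Since $\sum_{i+j=k+1}(ij)^{-2}\le7/k^2$, we have for $k\ge2$
\begin{equation}
k\sum_{i+j=k+1}\bar d_i\bar d_j\le7ak\,\bar d_k\le14a(k-1)\,\bar d_k
=-\partial_s\bar d_k .
\end{equation}
Also $d_1\le\bar d_1$. Induction on $k$ and Gronwall's lemma give
$d_k\le\bar d_k$ for all $k$. The Taylor series of $\ln Z_\Lambda$ thus converges,
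and $Z_\Lambda\ne0$, in a disc $|h|<h_0$ independent of $\Lambda$ and of
$s\in[s_1,s_0]$.

In the product formula iv) we now have $|h_j|\ge h_0$ and
$\gamma+\sum_jh_j^{-2}\le\frac12|\Lambda|\chi(s_1)$. Hence $p_\Lambda$ is analytic
in the connected domain
\begin{equation}
{\cal O}=\{{\rm Re}\,h>0\}\cup\{|h|<h_0\},
\end{equation}
and it is bounded on compact subsets uniformly in $\Lambda$ and $s$. By Vitali's
theorem the same is true of $p$.

Let $p_n(h)$ be the Chebyshev coefficients of $s\mapsto p(s,h)$ on $[s_1,s_0]$.
They are analytic in ${\cal O}$ and locally bounded uniformly in $n$. On an
interval ${\cal I}$ of large real $h$, v) shows that $p$ is analytic and bounded in
a complex neighbourhood of $[s_1,s_0]$. Therefore $|p_n(h)|\le c\,\theta^n$ on
${\cal I}$, with $\theta<1$. Choose a relatively compact subdomain of ${\cal O}$
containing $0$ and ${\cal I}$, and slit it along ${\cal I}$. The two-constants
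theorem gives $|p_n(0)|\le c'\theta^{\varpi n}$, where $\varpi>0$ is the harmonic
measure of ${\cal I}$ seen from $0$. The Chebyshev coefficients of $p(s,0)$ thus
decrease geometrically, and $p(s,0)$ is analytic on $[s_1,s_0]$. Since $s_1>s_c$
is arbitrary and $s_0$ can be taken arbitrarily large, the proof is complete.

\end{document}
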